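\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Nbar}{\overline{\mathbb{N}}}

\begin{document}
\title[Exact lower deviations in the B\"ottcher case]{Exact lower deviation
probabilities for supercritical Galton-Watson processes: the whole range in the
B\"ottcher case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Supercritical Galton-Watson process, lower deviation, local limit
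theorem, B\"ottcher function, Cram\'er transform, numerical semigroup}
\subjclass{Primary 60J80; Secondary 60F10.}

\begin{abstract}
Let $Z_n$ be a Galton-Watson process with minimal offspring number $\mu\geq2$,
finite mean, and Seneta-Heyde constants $c_n$. We find asymptotic equivalents
of $\PP(Z_n=k)$ and $\PP(Z_n\leq k)$ on the whole lower deviation range
$\mu^n\leq k=o(c_n)$, with a uniform relative error of optimal order. An
equivalent of $\PP(Z_n=k)$ was known for $k/\mu^n$ bounded away from $1$. Closer
to $\mu^n$ this saddle point formula is in general false. It has to be
multiplied by an arithmetic factor, which we identify, and we locate the exact
threshold above which the factor becomes trivial. For infinite mean, the
logarithmic asymptotics of $\PP(Z_n\leq k)$ remains true, whereas the exact
formula fails for every such offspring law.
\end{abstract}

\maketitle
\tableofcontents

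\section{Introduction and statement of results}

\subsection{Growth of supercritical processes}

Consider a Galton-Watson process $Z=(Z_n)_{n\geq0}$ with $Z_0=1$ and a
non-degenerate offspring law $(p_j)_{j\geq 0}$. Write $f$ for the offspring
generating function, $f_n$ for its $n$th iterate, and $\mu:=\min\{j:p_j>0\}$.
Unless stated otherwise, the mean $m:=f'(1)$ belongs to $(1,\infty)$.

The only result on branching processes that our proofs take from the literature
is the Seneta-Heyde theorem, in the following form (see Asmussen and Hering
(1983) \cite[Chapter~3]{AH} or \cite[Section~1.1]{FW07}). There are constants
$c_n$ with
\begin{equation}\label{cn}
c_0=1,\qquad c_n<c_{n+1}\leq mc_n,\qquad c_{n+1}/c_n\to m,
\end{equation}
such that $Z_n/c_n$ converges a.s.\ to a finite random variable $W$. This limit
is a.s.\ positive on the event of survival, and its law has a density $w$ on
$(0,\infty)$. If $\EE Z_1\log Z_1<\infty$, one can take $c_n=m^n$.

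\subsection{Schr\"oder and B\"ottcher case, purpose}

For $k$ of order $c_n$, the probabilities $\PP(Z_n=k)$ are described by the
local limit theorem of Dubuc and Seneta (1976) \cite{DS}. Fleischmann and
Wachtel (2007) \cite{FW07} studied the \emph{lower deviations} $k=o(c_n)$. In
the \emph{Schr\"oder case} $\mu\leq1$ they obtained an asymptotic equivalent on
this entire range. In the \emph{B\"ottcher case} $\mu\geq2$ their result
\cite[Theorem~5]{FW07} gives $\log[c_n\PP(Z_n=k)]$ and $\log\PP(Z_n\leq k)$ up
to constant factors.

Our \emph{purpose} is to determine the probabilities themselves in the B\"ottcher
case, for all $k=o(c_n)$ down to the smallest possible value $\mu^n$, and with
no further assumption on the offspring law. \emph{From now on, $\mu\geq2$.}

\subsection{The B\"ottcher case in the literature}

Fleischmann and Wachtel (2009) \cite{FW09} found the exact left tail of $W$.
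They also sharpened the bounds of \cite{FW07} to precise logarithmic asymptotics
\cite[Theorem~7]{FW09}, and removed the logarithm under additional assumptions
\cite[Theorem~8]{FW09}. The strongest result we know of is due to Abraham and
Delmas (2019) \cite[Section~12]{AD}. Assuming only $m<\infty$, they give a saddle
point equivalent of $\PP(Z_n=k_n)$ when
\begin{equation}\label{ADrange}
k_n=o(c_n)\qquad\text{and}\qquad\liminf_{n\uparrow\infty}k_n/\mu^n>1.
\end{equation}
The idea of combining the saddle point method with the B\"ottcher function goes
back to Flajolet and Odlyzko (1984) \cite{FO}. On the range (\ref{ADrange}), our
argument is a quantitative version of the method of \cite{FO,FW09,AD}.

The range $k_n/\mu^n\to1$ is related to the problem of estimating the $j$th
coefficient of the $N$th power of a power series when $j=o(N)$. If the linear
coefficient is positive, a single saddle point suffices; see Gardy (1995)
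\cite{Ga} and Fern\'andez and Maci\'a (2022) \cite{FM}. Otherwise the
distribution can pass from one lattice to another. For sums of independent
variables, such a transition was studied by Kolchin and Kolchin (2006)
\cite{KK}.

\subsection{An arithmetic obstruction}

Near $\mu^n$, more of the arithmetic of the offspring law matters than its span.

\begin{definition}[\textbf{Excess semigroup}]
Put $G:=\{i\geq1:p_{\mu+i}>0\}$ and
\[
q_i:=p_{\mu+i}/p_\mu,\qquad d:=\gcd G,\qquad g:=\min G.
\]
Let $S$ be the set of all finite sums of elements of $G$, including $0$, and
$S^*:=S\setminus\{0\}$. For $j\in S^*$, let $\ell(j)$ be the largest number of
terms in a representation of $j$ as a sum of elements of $S^*$. The elements of
$\cA:=\{a\in S^*:\ell(a)=1\}$ are called \emph{atoms}.\hfill$\Diamond$
\end{definition}

Clearly $g\in\cA\subseteq G$, and a longest representation uses atoms only.
Distinct atoms are incongruent modulo $g$, so $\cA$ is finite. Note also that
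$Z_n\equiv\mu^n\md d$.

\begin{example}[\textbf{Two, four or five children}]\label{Ex}
Let $f(z)=(z^2+z^4+z^5)/3$. Then $\mu=2$, $\cA=\{2,3\}$, $d=1$ and $g=2$. The
law is aperiodic, and yet $\PP(Z_n=2^n+1)=0$ for all $n$. So the local lower
bound in \cite[Theorem~5]{FW07} needs the proviso $k_n-\mu^n\in S$. We will see
in (\ref{Ex.formula}) that the parity of $k$ affects $\PP(Z_n=k)$ as long as
$k-2^n=O(2^{n/3})$.\hfill$\Diamond$
\end{example}

\subsection{Lower deviations on the whole range}

Define
\[
\kappa_n(h):=-\log f_n(e^{-h}),\qquad
b(h):=\lim_{n\uparrow\infty}\mu^{-n}\kappa_n(h),\qquad h\geq0.
\]
By Lemma~\ref{L.b} below, $b$ is analytic on $(0,\infty)$, $b''<0$, and $b'$
decreases from $\infty$ to $1$. The rate function is
\[
I(x):=\sup_{h>0}\,\bigl[b(h)-hx\bigr],\qquad x\geq1.
\]
Given integers $n\geq1$ and $k>\mu^n$, define $h$ and $s$ by
\begin{equation}\label{saddle}
b'(h)=k/\mu^n,\qquad s:=e^{-h}.
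\end{equation}
With $\xi:=p_\mu^{-1/(\mu-1)}$, introduce the \emph{saddle point term}
\[
R_n(k):=\frac{\xi}{\sqrt{2\pi\mu^n|b''(h)|}}\;e^{-\mu^nI(k/\mu^n)}
\]
and the \emph{arithmetic factors}
\begin{equation}\label{Theta}
\Theta^{(\nu)}_n(k):=\sum_{\omega^g=1}
\frac{\omega^{-k}}{1-\nu\omega s}\,\frac{f_n(\omega s)}{f_n(s)},
\qquad\nu\in\{0,1\},
\end{equation}
where $\omega$ runs through the $g$th roots of unity. The large parameter of the
problem is
\[
\Lambda_n(k):=\min\bigl\{k-\mu^n,\ \mu^nI(k/\mu^n)\bigr\}.
\]

\begin{theorem}[\textbf{Exact asymptotics}]\label{T.main}
Let $\mu\geq2$ and $m<\infty$.
\begin{itemize}
\item[(a)] There are constants $C$ and $\Lambda_0$, depending only on the
offspring law, such that for all $n\geq1$ and $k>\mu^n$ with
$k\equiv\mu^n\md d$ and $\Lambda_n(k)\geq\Lambda_0$, the factors
\eqref{Theta} are positive and
\[
\biggl|\frac{\PP(Z_n=k)}{R_n(k)\,\Theta_n^{(0)}(k)}-1\biggr|
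\leq\frac{C}{\Lambda_n(k)},\qquad
\biggl|\frac{\PP(Z_n\leq k)}{R_n(k)\,\Theta_n^{(1)}(k)}-1\biggr|
\leq\frac{C}{\Lambda_n(k)}.
\]
\item[(b)] For $k_n>\mu^n$, we have $\Lambda_n(k_n)\to\infty$ if and only if
$k_n-\mu^n\to\infty$ and $k_n=o(c_n)$.
\item[(c)] Fix $j\geq1$. If $j\notin S$, then $\PP(Z_n=\mu^n+j)=0$ for all $n$.
If $j\in S$, then
\[
\PP(Z_n=\mu^n+j)=\xi^{1-\mu^n}\mu^{(n-1)\ell(j)}
\Bigl(\sum\prod_{a\in\cA}\frac{q_a^{l_a}}{l_a!}\Bigr)\bigl(1+O(\mu^{-n})\bigr),
\]
where the sum is over all integers $l_a\geq0$ with $\sum_aal_a=j$ and
$\sum_al_a=\ell(j)$.
\end{itemize}
\end{theorem}

Together with $\PP(Z_n=\mu^n)=\xi^{1-\mu^n}$, this covers the whole lower
deviation range. Part (c) is elementary; for $G=\{1,2,\ldots\}$ its order of
magnitude is noted in \cite[Section~1.3]{FW07}. The formulas do not involve the
constants $c_n$. If $\EE Z_1\log Z_1<\infty$ and $\mu=m^\beta$, the proof of (b)
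shows that $\mu^nI(k/\mu^n)\asymp(m^n/k)^{\beta/(1-\beta)}$, where $\asymp$ means
that the ratio stays between two positive constants. The relative error in (a)
is then
\[
O\Bigl(\frac1{k-\mu^n}+\Bigl(\frac{k}{m^n}\Bigr)^{\beta/(1-\beta)}\Bigr).
\]

\begin{remark}[\textbf{Optimality of the error}]\label{R.opt}
There is no offspring law for which the local bound $C/\Lambda_n(k)$ can be
replaced by $o(1/\Lambda_n(k))$. Indeed, for fixed $l\geq1$ and $k_n=\mu^n+gl$ we
have $\Lambda_n(k_n)=gl$ for large $n$, and we show in Section~\ref{SS.main} that
\begin{equation}\label{Stirling}
\lim_{n\uparrow\infty}\frac{\PP(Z_n=k_n)}{R_n(k_n)\,\Theta^{(0)}_n(k_n)}
=\frac{\sqrt{2\pi l}\,(l/e)^l}{l!}.
\end{equation}
The right-hand side is $1-\frac1{12l}+O(l^{-2})$.\hfill$\Diamond$
\end{remark}

\subsection{The arithmetic factor}

If $g=d$, then $\Theta^{(0)}_n(k)=d$ for $k\equiv\mu^n\md d$. In general, the
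terms in (\ref{Theta}) may cancel almost completely. The main difficulty in
Theorem~\ref{T.main} is to keep the \emph{relative} error small in spite of
this. To first order, the factor can be read off directly from the offspring
law.

\begin{theorem}[\textbf{Poisson form of the factor}]\label{T.Poisson}
Let $k_n=\mu^n+j_n$, where $j_n\to\infty$ through multiples of $d$. Let
$Y_n:=\sum_{a\in\cA}a\Pi_{a,n}$, where the $\Pi_{a,n}$, $a\in\cA$, are
independent Poisson variables with means
\[
\lambda_{a,n}:=\mu^{n-1}q_a\Bigl(\frac{j_n}{g\,q_g\,\mu^{n-1}}\Bigr)^{a/g}.
\]
Then $\Theta^{(0)}_n(k_n)\sim g\,\PP\bigl(Y_n\equiv j_n\md g\bigr)$ as
$n\uparrow\infty$.
\end{theorem}

In Example~\ref{Ex}, the two theorems give, for all $j_n\to\infty$ with
$j_n=o(m^n)$,
\begin{equation}\label{Ex.formula}
\PP(Z_n=2^n+j_n)\sim R_n(2^n+j_n)
\Bigl[1+(-1)^{j_n}\exp\bigl(-j_n^{3/2}\,2^{-n/2}\bigr)\Bigr].
\end{equation}
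We can now say exactly how far the plain saddle point formula extends beyond
(\ref{ADrange}). Let $g_*$ be the smallest atom with $\gcd(\cA\cap[1,g_*])=d$.

\begin{corollary}[\textbf{Sharp threshold}]\label{C.thr}
Let $k_n=\mu^n+j_n=o(c_n)$, where $j_n\to\infty$ through multiples of $d$. If
$j_n/\mu^{n(1-g/g_*)}\to\infty$, then $\PP(Z_n=k_n)\sim d\,R_n(k_n)$. If instead
$j_n=O(\mu^{n(1-g/g_*)})$, then
\[
\liminf_{n\uparrow\infty}\ \max_{l\in\{0,d,\ldots,g-d\}}
\biggl|\frac{\PP(Z_n=k_n+l)}{d\,R_n(k_n+l)}-1\biggr|>0.
\]
\end{corollary}

\subsection{Offspring laws with infinite mean}

The quantities $I$, $R_n$, $\Theta_n^{(\nu)}$ and $\Lambda_n$ also make sense if
$m=\infty$, so one may ask whether the assumption $m<\infty$ can be dropped. For
$\PP(Z_n\leq k)$ it can on the logarithmic scale, but Theorem~\ref{T.main}(a)
holds \emph{if and only if} $m<\infty$.

\begin{theorem}[\textbf{Role of the mean}]\label{T.inf}
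Let $\mu\geq2$ and $m\leq\infty$.
\begin{itemize}
\item[(a)] If $k_n\geq\mu^n$ and $\mu^nI(k_n/\mu^n)\to\infty$, then
\[
\log\PP(Z_n\leq k_n)\sim-\mu^nI(k_n/\mu^n).
\]
\item[(b)] For every offspring law with $m=\infty$ there are
$k_n\equiv\mu^n\md d$ such that $\Lambda_n(k_n)\to\infty$ and
$\PP(Z_n\leq k_n)=o\bigl(R_n(k_n)\,\Theta^{(1)}_n(k_n)\bigr)$.
\item[(c)] For some offspring law with $m=\infty$ and $d=g=1$ there are $k_n$
such that $\Lambda_n(k_n)\to\infty$ and $\PP(Z_n=k_n)=0$ for all $n\geq3$.
\end{itemize}
\end{theorem}

We do not investigate which exact formulas hold for $m=\infty$ under regularity
conditions on the offspring law.

\section{Cram\'er transforms and the B\"ottcher function}

For $h>0$, let $X=X(h,n)$ denote the \emph{Cram\'er transform} of $Z_n$, that is,
\[
\PP(X=k)=e^{-hk}\,\PP(Z_n=k)/f_n(e^{-h}).
\]
Then $\EE X=\kappa_n'(h)$ and $\Var X=-\kappa_n''(h)$. Note that $\kappa_n$ is
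the $n$th iterate of $\kappa:=\kappa_1$, and that $\kappa(h)\geq\mu h$. Since
$Z_l\geq\mu^l$,
\begin{equation}\label{contract}
|f_l(z)|\leq\theta^{\mu^l}f_l(y)\qquad\text{if }|z|\leq\theta y
\text{ and }\theta,y\in[0,1].
\end{equation}
In particular, $|f_l(z)|\leq|z|^{\mu^l}$. The letters $c$ and $C$ stand for
positive constants, not necessarily the same at each occurrence. In this
section, $m<\infty$ is needed only in Section~\ref{SS.basic}.

\subsection{On the B\"ottcher function}

Write $f(z)=p_\mu z^\mu A(z)$ with $A(z):=1+\sum_{i\in G}q_iz^i$. Fix
$\varrho\in(0,1/2)$ with $A(2\varrho)\leq3/2$, and put
\[
H(z):=\sum_{l\geq0}\mu^{-l-1}\log A\bigl(f_l(z)\bigr),\qquad
\mathsf B(z):=\xi^{-1}z\,e^{H(z)}.
\]
The series converges uniformly on the disc $|z|<2\varrho$, where $H$ is
holomorphic and $|H(z)|\leq C|z|$. It also converges uniformly on $[0,1]$, where
$H$ is continuous and non-negative. From $\mu H=\log A+H\circ f$ we get the
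B\"ottcher equation $\mathsf B\circ f=\mathsf B^\mu$. Iterating it gives, on both
sets,
\begin{equation}\label{fn}
f_n(z)=\xi\,\mathsf B(z)^{\mu^n}e^{-H(f_n(z))}.
\end{equation}
Hence the limit $b$ exists, and
\begin{equation}\label{bH}
b(h)=-\log\mathsf B(e^{-h})=h+\log\xi-H(e^{-h}),\qquad
b\bigl(\kappa_n(h)\bigr)=\mu^nb(h).
\end{equation}
In particular, $b$ is continuous on $[0,\infty)$ with $b(0)=0$, and
$I(1)=\log\xi$.

\begin{lemma}[\textbf{Taylor coefficients}]\label{L.H}
All exponents occurring in the power series $z^{-\mu^n}f_n(z)$ belong to $S$.
Moreover, $H(z)=\sum_{i\in S^*}\eta_iz^i$ with real $\eta_i$, where
$|\eta_i|\leq K^i$ for some $K\geq1$, and $\eta_a=q_a/\mu>0$ for $a\in\cA$.
\end{lemma}

\begin{proof}
The power series with exponents in $S$ form a ring $\mathcal R$. If
$f_l\in z^{\mu^l}\mathcal R$, then
$f_l^i\in z^{i\mu^l}\mathcal R\subseteq\mathcal R$ for $i\in G$, and so
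$f_{l+1}=p_\mu f_l^\mu A(f_l)\in z^{\mu^{l+1}}\mathcal R$. This proves the first
claim by induction, and shows that $H\in\mathcal R$. For $l\geq1$ and $i\in G$,
the set $i\mu^l+S$ contains no atom. No atom occurs as an exponent in
$\log A-(A-1)$ either. Hence $\eta_a=q_a/\mu$. The bound on $\eta_i$ is Cauchy's
estimate.
\end{proof}

\begin{lemma}[\textbf{Shape of $b$}]\label{L.b}
The function $b$ is analytic on $(0,\infty)$, with $b''<0$, $b'(\infty)=1$ and
$b'(0+)=\infty$. The function $J(h):=b(h)-hb'(h)=I(b'(h))$ is positive and
increasing. For every $h_0>0$ there is a $C$ such that
\begin{equation}\label{bJ}
b(h)+hb'(h)+h^2|b''(h)|\leq C\,J(h),\qquad0<h\leq h_0.
\end{equation}
\end{lemma}

\begin{proof}
The first formula in (\ref{bH}) shows that $b'(\infty)=1$ and that $b$ is
analytic for large $h$. The second extends analyticity to all $h>0$. As a limit
of concave functions, $b$ is concave. Hence $b'\geq1$ and $b(h)\geq h$.
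Differentiating (\ref{bH}),
\begin{equation}\label{chain}
\begin{split}
\mu^nb'(h)&=b'(\kappa_n(h))\,\EE X,\\
\mu^n|b''(h)|&=|b''(\kappa_n(h))|\,(\EE X)^2+b'(\kappa_n(h))\,\Var X.
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{compare}
\kappa_n(h)\leq\mu^nb(h),\qquad\EE X\leq\mu^nb'(h),\qquad
\Var X\leq\mu^n|b''(h)|.
\end{equation}
Taking $n=1$ gives $b''<0$, and also $\mu\,b'(0+)=m\,b'(0+)$. Since $m>\mu$, this
forces $b'(0+)=\infty$. Further, $J\geq0$ and $J'(h)=h|b''(h)|>0$.

For $h\leq h_0$, choose $r\geq0$ with $y:=\kappa_r(h)\in[h_0,\kappa(h_0)]$, and
let $X=X(h,r)$. Concavity of $\kappa_r$ gives $h\EE X\leq y$, and
$h^2\Var X\leq e^y\,\EE[(hZ_r)^2e^{-hZ_r}]\leq e^y$. By (\ref{bH}) and
(\ref{chain}), the left-hand side of (\ref{bJ}) is at most $C\mu^{-r}$. On the
other hand, $\mu^rJ(h)=b(y)-b'(y)\,h\EE X\geq J(y)\geq J(h_0)$.
\end{proof}

\subsection{Basic estimates}\label{SS.basic}

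Let $m<\infty$. Equip $\Nbar:=\{1,2,\ldots,\infty\}$ with its usual compact
topology, and put $c_\infty:=\infty$. For $\operatorname{Re}z\geq0$ let
\[
\varphi_r(z):=\EE e^{-zZ_r/c_r}\quad(r<\infty),\qquad
\varphi_\infty(z):=\EE e^{-zW}.
\]
By dominated convergence, $\varphi_r(z)$ is jointly continuous in $(r,z)$. Since
$W>0$ a.s., Dini's theorem gives $\sup_r\varphi_r(u)\to0$ as $u\uparrow\infty$.
The support of $Z_r$ contains $\mu^r$ and $\mu^r+G$, and $W$ has a density.
Therefore,
\begin{equation}\label{strict}
|\varphi_r(u+\ii\tau)|<\varphi_r(u),\qquad
r\in\Nbar,\quad u\geq0,\quad0<|\tau|\leq\pi c_r/d.
\end{equation}

Fix $h_0>0$, and then $U\geq\max\{h_0,2\}$ with
$\sup_r\varphi_r(U/2)\leq\varrho$. For $0<h\leq h_0$ put
\begin{equation}\label{ru}
r:=\min\{l\geq1:c_lh\geq U\},\qquad u:=c_rh.
\end{equation}
By (\ref{cn}), $(r,u)$ lies in the compact set $\Nbar\times[U,mU]$. The constants
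in the next two lemmas may depend on $h_0$, but not on $h$ or $n$.

\begin{lemma}[\textbf{Near the real axis}]\label{L.near}
There is a $\delta\in(0,1)$ such that, for $0<h\leq h_0$ and $|\zeta|<\delta$, we
have $|\varphi_r(u+\zeta)|\leq\varrho$, and
$\psi(\zeta):=-\log\mathsf B(\varphi_r(u+\zeta))$ is holomorphic and bounded by a
constant. Moreover, the numbers
\[
\psi(0)=\mu^rb(h),\qquad\psi'(0)=\mu^rb'(h)/c_r,\qquad
-\psi''(0)=\mu^r|b''(h)|/c_r^2
\]
are bounded away from $0$ and $\infty$.
\end{lemma}

\begin{proof}
The first bound holds since $\operatorname{Re}(u+\zeta)\geq U/2$. By compactness,
$\varphi_r(u)\geq c$, and $\delta$ can be chosen so that
$|\varphi_r(u+\zeta)/\varphi_r(u)-1|\leq1/2$. Thus
\[
\psi(\zeta)=\log\xi-\log\varphi_r(u+\zeta)-H(\varphi_r(u+\zeta))
\]
is holomorphic and bounded. For real $\zeta$ it equals $\mu^rb(h+\zeta/c_r)$, by
(\ref{bH}). Cauchy's estimates give the upper bounds. By (\ref{compare}), the
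three numbers are at least $\log(1/\varrho)$, the mean of $X(h,r)/c_r$, and the
variance of $X(h,r)/c_r$, respectively. The last two extend to positive
continuous functions of $(r,u)\in\Nbar\times[U,mU]$.
\end{proof}

The decomposition of the range of integration in the next proof is taken from
\cite{DS} and \cite[Section~2.1]{FW07}.

\begin{lemma}[\textbf{Away from the real axis}]\label{L.far}
For every $\delta_1>0$ there are $c$ and $C$ such that, for $0<h\leq h_0$,
$n\geq r$ and $L:=\mu^{n-r}$,
\[
\int_{\delta_1\leq|\tau|\leq\pi c_r/d}
\frac{|f_n(e^{-h-\ii\tau/c_r})|}{f_n(e^{-h})}\dd\tau\leq Ce^{-cL}.
\]
\end{lemma}

\begin{proof}
By (\ref{strict}), compactness, and the choice of $U$,
\[
\vartheta:=\sup\Bigl\{|\varphi_l(y+\ii t)|:\ l\in\Nbar,\ y\geq0,\
\frac{\pi}{dm}\leq|t|\leq\frac{\pi c_1}{d}\Bigr\}<1.
\]
Given $0<|\tau|\leq\pi c_r/d$, let $l\geq1$ be minimal with
$c_l|\tau|/c_r\geq\pi/(dm)$. Then $c_l|\tau|/c_r\leq\pi c_1/d\leq\pi m$, by
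(\ref{cn}). Suppose that $|\tau|>\pi m^{i_0}$ for an integer $i_0\geq1$. Then
$i:=r-l$ is positive and $|\tau|\leq\pi m^{i+1}$, so that $i\geq i_0$. By
(\ref{contract}), the numerator of the integrand is at most
$\vartheta^{\mu^{n-l}}=\vartheta^{L\mu^i}$. By (\ref{compare}) and
Lemma~\ref{L.near}, the denominator is at least $e^{-C_1L}$ for some constant
$C_1$. If $i_0$ is fixed large enough, such $\tau$ therefore contribute at most
\[
\sum_{i\geq i_0}2\pi m^{i+1}\bigl(e^{C_1}\vartheta^{\mu^i}\bigr)^L\leq Ce^{-L}.
\]
The triples $(r,u,\tau)\in\Nbar\times[U,mU]\times\mathbb R$ with
$\delta_1\leq|\tau|\leq\min\{\pi m^{i_0},\pi c_r/d\}$ form a compact set. On it,
$|\varphi_r(u+\ii\tau)|\leq\theta\varphi_r(u)$ for some $\theta<1$, by
(\ref{strict}). Applying (\ref{contract}) to $f_{n-r}$ bounds the integrand there
by $\theta^L$.
\end{proof}

\subsection{A saddle point estimate}

We record the classical Laplace expansion with the uniformity that we need.

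\begin{lemma}[\textbf{Central integral}]\label{L.saddle}
Given $\delta,v_0,C_0>0$, there are $\delta_1\in(0,\delta)$ and $C$ with the
following property. Let $\phi$ and $Q$ be holomorphic and bounded by $C_0$ on
$|\zeta|<\delta$, with $\phi(0)=\phi'(0)=0$, $v:=\phi''(0)\geq v_0$ and $Q(0)=1$.
Then
\[
\biggl|\frac{\sqrt{2\pi Lv}}{2\pi}\int_{-\delta_1}^{\delta_1}
e^{L\phi(\ii t)}Q(\ii t)\dd t-1\biggr|\leq\frac CL,\qquad L\geq1.
\]
\end{lemma}

\begin{proof}
By Cauchy's estimates, $\chi(t):=\phi(\ii t)+vt^2/2=\alpha t^3+O(t^4)$ and
$Q(\ii t)=1+\alpha't+O(t^2)$ for $|t|\leq\delta/2$, with $v,\alpha,\alpha'$
bounded. Choose $\delta_1\leq\delta/2$ such that $|\chi(t)|\leq v_0t^2/4$ for
$|t|\leq\delta_1$. Since $|e^z-1-z|\leq|z|^2e^{|z|}$, the integrand equals
\[
e^{-Lvt^2/2}\,(1+\alpha't+L\alpha t^3)
+O\bigl((t^2+Lt^4+L^2t^6)\,e^{-Lvt^2/4}\bigr).
\]
The odd terms integrate to zero. The remainder and the missing Gaussian tails
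contribute $O(L^{-3/2})$.
\end{proof}

\subsection{On residues modulo $g$}

This section contains the key step. We work in the group algebra of
$\mathbb Z/g\mathbb Z$ over $\mathbb C$. Its elements are the sums
$\sx=\sum_\gamma\sx_\gamma\se_\gamma$, with
$\se_\gamma\se_{\gamma'}=\se_{\gamma+\gamma'}$ and unit $\se_0$. Indices are read
modulo $g$. For $\omega^g=1$, the map
$\sx\mapsto\widehat\sx(\omega):=\sum_\gamma\sx_\gamma\omega^\gamma$ is
multiplicative, and
$\sx_\gamma=g^{-1}\sum_\omega\omega^{-\gamma}\widehat\sx(\omega)$. For $N>0$ and
small $|z|$ put
\begin{equation}\label{V}
V(z):=\exp\Bigl(N\sum_{i\in S^*}\eta_iz^i(\se_i-\se_0)\Bigr),\quad
\text{so that}\quad\widehat{V(z)}(\omega)=e^{N(H(\omega z)-H(z))}.
\end{equation}
The element $V(z)$ is supported on the subgroup
$\Gamma:=d\mathbb Z/g\mathbb Z$, which is generated by the atoms. If all
$\eta_i$ were non-negative, $V(s)$ would be a compound Poisson law on $\Gamma$
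for $s>0$. But they may be negative, and the coordinates of $V(s)$ may have very
different orders of magnitude. The next lemma controls each coordinate relative
to its own size.

\begin{lemma}[\textbf{Relative bounds for each residue}]\label{L.res}
There are $\delta\in(0,\log2)$ and $s_1,c,C,C_2>0$ such that, uniformly in
$0<s\leq s_1$, $N\geq s^{-g}$ and $\gamma\in\Gamma$,
\begin{align}
V(s)_\gamma&=\bigl(1+O(s^g)\bigr)\,
\PP\Bigl(\sum_{a\in\cA}a\Pi_a\equiv\gamma\md g\Bigr)\geq c\,s^{C_2},
\label{res.a}\\
|V(se^\zeta)_\gamma|&\leq C\,V(s)_\gamma\qquad\text{for }|\zeta|\leq\delta,
\label{res.b}\\
|V(z)_\gamma|&\leq C\exp(CNs^{g+1})\,V(s)_\gamma\qquad\text{for }|z|=s.
\label{res.c}
\end{align}
Here the $\Pi_a$ are independent Poisson variables with means $N\eta_as^a$.
\end{lemma}

\begin{proof}
\emph{Step $1^\circ$ (A weighted norm).} For $\gamma\in\Gamma$ put
\[
M(\gamma):=\max\Bigl\{\prod_{a\in\cA}\min(1,Ns^a)^{l_a}:\
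l_a\in\{0,1,2,\ldots\},\ \sum_{a\in\cA}al_a\equiv\gamma\md g\Bigr\}.
\]
The maximum is attained with all $l_a<g$. As $N\geq1$, this gives
$s^{C_2}\leq M\leq1$ with $C_2:=g\sum_{a\in\cA}a$. Clearly $M(0)=1$ and
$M(\gamma+\gamma')\geq M(\gamma)M(\gamma')$. Hence
\[
\|\sx\|:=\sum_{\gamma\in\Gamma}|\sx_\gamma|/M(\gamma)
\]
is a submultiplicative norm on the elements supported on $\Gamma$, with
$\|\se_0\|=1$. In particular, $\|\exp\sx\|\leq e^{\|\sx\|}$.

Call an atom $a$ \emph{heavy} if $Ns^a\geq1$, and \emph{light} otherwise. Since
$M(a)\geq\min(1,Ns^a)$ and $N^{-1}\leq s^g$,
\begin{equation}\label{atoms}
\|s^a\se_a\|\leq s^g\quad\text{for all atoms,}\qquad
\|Ns^a\se_a\|\leq1\quad\text{for light atoms.}
\end{equation}
Put $\bar a:=\max\cA$. Since $i\leq\bar a\,\ell(i)$, we have for small $s_1$
\begin{equation}\label{sum}
\sum_{i\in S^*\setminus\cA}(2K)^i\,\ell(i)\,s^{g(\ell(i)-1)}
\leq\sum_{l\geq2}\bar a\,l^2(2K)^{\bar al}s^{g(l-1)}\leq Cs^g.
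\end{equation}

For $\sigma\in[0,1]$, define $V_\sigma$ as in (\ref{V}), but with $\eta_i$
replaced by $\sigma\eta_i$ whenever $i\notin\cA$. Then $V_1=V$, and $V_0(s)$ is
the law of $\sum_aa\Pi_a$ modulo $g$. Let $S'$ be the set of those $i\in S^*$
that are sums of heavy atoms, and $S'':=S^*\setminus S'$. Splitting the exponent
accordingly gives a factorization $V_\sigma=V^{\rm he}_\sigma V^{\rm li}_\sigma$.
All bounds below are uniform in $\sigma$.

\smallskip\noindent
\emph{Step $2^\circ$ (The light factor).} A longest representation of $i\in S''$
contains a light atom. So (\ref{atoms}) gives
$Ns^i\leq\|Ns^i\se_i\|\leq s^{g(\ell(i)-1)}$. By (\ref{sum}) and the finiteness
of $\cA$, the exponent of $V^{\rm li}_\sigma(z)$ has bounded norm for
$|z|\leq2s$. Thus
\begin{equation}\label{light}
\|V^{\rm li}_\sigma(z)\|\leq C,\qquad|z|\leq2s.
\end{equation}

\smallskip\noindent
\emph{Step $3^\circ$ (The heavy factor).} The element $V^{\rm he}_\sigma(z)$ is
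supported on the subgroup $\Gamma'$ generated by the heavy atoms. On $\Gamma'$ we
have $M=1$, so $\|\sx\|\leq g\max_\omega|\widehat\sx(\omega)|$ for every $\sx$
supported on $\Gamma'$.

Let $z=se^\zeta$ with $|\zeta|\leq\delta$. If $\omega^a=1$ for all heavy atoms,
the transform of $V^{\rm he}_\sigma(z)$ at $\omega$ equals $1$. Otherwise, let
$a=a(\omega)$ be the smallest heavy atom with $\omega^a\neq1$. Then $\omega^i=1$
for all $i\in S'$ with $i<a$. Hence the transform equals
\[
\exp\Bigl(Ns^a\bigl[\eta_ae^{a\zeta}(\omega^a-1)+O(s)\bigr]\Bigr).
\]
There are finitely many pairs $(a,\omega)$, and
$\eta_a\operatorname{Re}(\omega^a-1)<0$. For small $\delta$ and $s_1$, the modulus
is therefore at most $\exp(-cNs^{a(\omega)})$. Together with (\ref{light}), this
gives
\begin{equation}\label{upper}
\|V_\sigma(se^\zeta)\|\leq C,\qquad|\zeta|\leq\delta.
\end{equation}
We also claim that
\begin{equation}\label{smooth}
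\|Ns^a(\se_a-\se_0)\,V_\sigma(s)\|\leq C,\qquad a\in\cA.
\end{equation}
For light $a$ this follows from (\ref{atoms}) and (\ref{upper}). For heavy $a$,
the element $Ns^a(\se_a-\se_0)V^{\rm he}_\sigma(s)$ is supported on $\Gamma'$.
Its transform vanishes if $\omega^a=1$. If $\omega^a\neq1$, then
$a(\omega)\leq a$, so the transform has modulus at most
$2Ns^a\exp(-cNs^a)\leq C$. Now use (\ref{light}) again.

\smallskip\noindent
\emph{Step $4^\circ$ (Removing the non-atoms).} Let $i=a_1+\dots+a_l$ with
$l=\ell(i)\geq2$. By telescoping,
\[
Ns^i(\se_i-\se_0)=\sum_{t=1}^lNs^{a_t}(\se_{a_t}-\se_0)
\prod_{t'<t}\bigl(s^{a_{t'}}\se_{a_{t'}}\bigr)\prod_{t'>t}s^{a_{t'}}.
\]
By (\ref{atoms}) and (\ref{smooth}),
$\|Ns^i(\se_i-\se_0)V_\sigma(s)\|\leq C\,l\,s^{g(l-1)}$. Since
\[
\frac{\partial}{\partial\sigma}V_\sigma(s)
=\sum_{i\in S^*\setminus\cA}\eta_i\,Ns^i(\se_i-\se_0)\,V_\sigma(s),
\]
the bound (\ref{sum}) yields $\|V(s)-V_0(s)\|\leq Cs^g$. Consequently,
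\begin{equation}\label{perturb}
|V(s)_\gamma-V_0(s)_\gamma|\leq Cs^gM(\gamma).
\end{equation}

\smallskip\noindent
\emph{Step $5^\circ$ (Conclusion).} For $0\leq l<g$, let $\pi_l(\lambda)$ be the
probability that a Poisson variable of mean $\lambda>0$ is congruent to $l$
modulo $g$. This function is positive and continuous, and
\begin{equation}\label{pi}
\pi_l(\lambda)\sim\lambda^l/l!\quad(\lambda\downarrow0),\qquad
\pi_l(\lambda)\to1/g\quad(\lambda\uparrow\infty).
\end{equation}
Hence $\pi_l(\lambda)\geq c\min(1,\lambda)^l$. Choosing $l_a<g$ that attain
$M(\gamma)$, we get
\[
V_0(s)_\gamma\geq\prod_{a\in\cA}\pi_{l_a}(N\eta_as^a)\geq cM(\gamma).
\]
For small $s_1$, (\ref{perturb}) now gives $V(s)_\gamma\geq cM(\gamma)$ and
(\ref{res.a}). Then (\ref{res.b}) follows from (\ref{upper}). Finally,
$\|\se_i-\se_0\|\leq2$ for $i\in S'$, and $\se_g=\se_0$. So for $|z|=s$ the
exponent of $V^{\rm he}_1(z)$ has norm at most $CNs^{g+1}$. With (\ref{light}),
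this proves (\ref{res.c}).
\end{proof}

\section{Proof of the main results}

\subsection{Exact asymptotics (proof of Theorem~\ref{T.main})}\label{SS.main}

Throughout, let
\[
N:=\mu^n,\qquad j:=k-N,\qquad P_0:=\PP(Z_n=k),\qquad P_1:=\PP(Z_n\leq k),
\]
and let $h$ and $s$ be as in (\ref{saddle}). Step $1^\circ$ fixes a small constant
$s_0$, after which we put $h_0:=-\log s_0$. The constant $\Lambda_0$ is chosen
last.

\medskip\noindent
\emph{Step $1^\circ$ (Proof of \textup{(a)} for $s\leq s_0$).} By (\ref{bH}),
equation (\ref{saddle}) reads
\begin{equation}\label{js}
j=NsH'(s)=g\eta_gL\,\bigl(1+O(s)\bigr),\qquad\text{where }L:=Ns^g.
\end{equation}
For small $s_0$ we thus have $j\asymp L$ and $j<N$. Since $j\geq\Lambda_0$, we may
assume $L\geq1$, so that Lemma~\ref{L.res} applies. The last factor in (\ref{fn})
is $1+O(z^N)$ as a power series. Writing $[z^j]$ for the $j$th coefficient, we
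therefore have the exact formula
\begin{equation}\label{exact}
P_\nu=\xi^{1-N}\,[z^j]\,\frac{e^{NH(z)}}{1-\nu z},\qquad0\leq j<N.
\end{equation}
Apply Cauchy's formula on $|z|=s$, and cut the circle into $g$ arcs centred at
the points $\omega s$. Since $\xi^{-N}e^{NH(s)}s^{-j}=e^{-NI(k/N)}$, this gives
\begin{equation}\label{Cauchy}
P_\nu=\frac{\xi e^{-NI(k/N)}}{2\pi}\int_{-\pi/g}^{\pi/g}
e^{L\phi(\ii t)}\,T(se^{\ii t})\dd t,
\end{equation}
where $\phi(\zeta):=s^{-g}\bigl[H(se^\zeta)-H(s)-\zeta sH'(s)\bigr]$ and
\[
T(z):=\sum_{\omega^g=1}\frac{\omega^{-j}e^{N(H(\omega z)-H(z))}}{1-\nu\omega z}
=\frac{g}{1-\nu z^g}\Bigl(V(z)_j+\nu\sum_{l=1}^{g-1}z^l\,V(z)_{j-l}\Bigr).
\]
The second expression follows from (\ref{V}) by expanding the geometric series.
Recall that $d$ divides $j$, and that $V(z)_\gamma=0$ for $\gamma\notin\Gamma$.
Applying Lemma~\ref{L.res} term by term, we obtain $T(s)\geq cs^{C_2}$ and
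\begin{equation}\label{T}
|T(se^\zeta)|\leq CT(s)\quad(|\zeta|\leq\delta),\qquad
|T(se^{\ii t})|\leq Ce^{CLs}\,T(s)\quad(t\in\mathbb R).
\end{equation}
We may assume $\delta<\pi/g$.

For all small $s$, the function $\phi$ is uniformly bounded on $|\zeta|<\delta$,
and $v:=\phi''(0)\geq g^2\eta_g/2$. Also $Lv=N|b''(h)|$. Hence
Lemma~\ref{L.saddle} applies with $Q(\zeta):=T(se^\zeta)/T(s)$, and the resulting
$\delta_1$ need not be changed when $s_0$ is decreased. For real $t$,
\[
\operatorname{Re}\phi(\ii t)=-\eta_g(1-\cos gt)+O(s).
\]
By (\ref{T}), we can now fix $s_0\leq1/2$ so small that the integrand in
(\ref{Cauchy}) has modulus at most $Ce^{-cL}T(s)$ for
$\delta_1\leq|t|\leq\pi/g$. Altogether,
\[
P_\nu=R_n(k)\,T(s)\,\bigl(1+O(1/j)\bigr).
\]

It remains to replace $T(s)$ by $\Theta^{(\nu)}_n(k)$. By (\ref{fn}) and
(\ref{contract}),
\[
\omega^{-j}e^{N(H(\omega s)-H(s))}
=\omega^{-k}\,\frac{f_n(\omega s)}{f_n(s)}\,\bigl(1+O(s^N)\bigr),
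\]
and $|f_n(\omega s)|\leq f_n(s)$. So the two quantities differ by $O(s^N)$. Since
$T(s)\geq cs^{C_2}$, and $N>j\geq C_2$ for large $\Lambda_0$,
\begin{equation}\label{ThetaT}
\Theta^{(\nu)}_n(k)=T(s)\,\bigl(1+O(2^{-N})\bigr).
\end{equation}
The left-hand side is real, as conjugate roots give conjugate terms. Because
$N>j\geq\Lambda_n(k)$, part (a) follows for $s\leq s_0$.

\medskip\noindent
\emph{Step $2^\circ$ (Proof of \textup{(a)} for $s\geq s_0$).} Take $r$ and $u$
from (\ref{ru}), and now put $L:=\mu^{n-r}$. By (\ref{bJ}), the inequality
$J\leq b$, and Lemma~\ref{L.near},
\begin{equation}\label{scales}
NI(k/N)=NJ(h)\asymp L,\qquad k=Lc_r\psi'(0)\asymp Lc_r.
\end{equation}
In particular $L\geq c\Lambda_n(k)$, and $n\geq r$ if $\Lambda_0$ is large. Apply
Fourier inversion on the lattice $\mu^n+d\mathbb Z$, and for $\nu=1$ sum over the
points $k,k-d,k-2d,\ldots$ This gives
\begin{equation}\label{inv}
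P_\nu=\frac{d}{1-\nu s^d}\,\frac{f_n(s)s^{-k}}{2\pi c_r}
\int_{-\pi c_r/d}^{\pi c_r/d}\frac{f_n(se^{-\ii\tau/c_r})}{f_n(s)}\,
e^{\ii\tau k/c_r}\,D(\ii\tau)\dd\tau,
\end{equation}
where
\[
D(\zeta):=\frac{1-\nu s^d}{1-\nu s^de^{-d\zeta/c_r}}.
\]
We have $|D(\ii\tau)|\leq1$. For $|\zeta|\leq1$ we have
$\operatorname{Re}(h+\zeta/c_r)\geq h/2$, and hence $|D(\zeta)|\leq2$.

With $\delta$ from Lemma~\ref{L.near}, apply (\ref{fn}) to $f_{n-r}$ at the point
$\varphi_r(u+\zeta)$. For $|\zeta|<\delta$ we get
\[
f_n(se^{-\zeta/c_r})=\xi\,e^{-L\psi(\zeta)-\varepsilon(\zeta)},\qquad
\varepsilon(\zeta):=H\bigl(f_n(se^{-\zeta/c_r})\bigr)=O(2^{-L}).
\]
So for $|\tau|<\delta$ the integrand in (\ref{inv}) is
$e^{L\phi(\ii\tau)}Q(\ii\tau)$, where now
\[
\phi(\zeta):=\psi(0)+\zeta\psi'(0)-\psi(\zeta),\qquad
Q(\zeta):=D(\zeta)\,e^{\varepsilon(0)-\varepsilon(\zeta)}.
\]
By Lemma~\ref{L.near}, we may use Lemma~\ref{L.saddle} for $|\tau|\leq\delta_1$.
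The rest of the integral is $O(e^{-cL})$ by Lemma~\ref{L.far}. Finally,
$c_r^2L\phi''(0)=N|b''(h)|$ and
$f_n(s)s^{-k}=\xi e^{-NI(k/N)-\varepsilon(0)}$. Therefore,
\[
P_\nu=\frac{d}{1-\nu s^d}\,R_n(k)\,\bigl(1+O(1/L)\bigr).
\]

In (\ref{Theta}), the roots with $\omega^d=1$ satisfy
$\omega^{-k}f_n(\omega s)=f_n(s)$, so together they contribute $d/(1-\nu s^d)$.
For the other roots, compactness gives $|1-\nu\omega s|\geq c$ and
$|f(\omega s)|\leq\theta f(s)$ for all $s\in[s_0,1]$, with some $\theta<1$. By
(\ref{contract}),
\begin{equation}\label{Thetabulk}
\Theta^{(\nu)}_n(k)=\frac{d}{1-\nu s^d}+O\bigl(\theta^{N/\mu}\bigr),
\qquad s\geq s_0.
\end{equation}
Since $N/\mu\geq L$, this completes the proof of (a). Note that
(\ref{Thetabulk}) holds for any fixed $s_0>0$, with $\theta$ depending on $s_0$.

\medskip\noindent
\emph{Step $3^\circ$ (Proof of \textup{(b)}).} We have to show that
$NI(k_n/N)\to\infty$ if and only if $k_n=o(c_n)$. Along a subsequence with
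$h\geq h_0$ both statements hold, since $I(k_n/N)\geq J(h_0)$ and
$k_n\leq Nb'(h_0)$. For $h\leq h_0$ we use (\ref{scales}), whose proof needs no
further condition on $n$ or $k$. With $y_l:=c_l/\mu^l$ it reads
\[
NI(k_n/N)\asymp\mu^{n-r},\qquad k_n/c_n\asymp y_r/y_n.
\]
By (\ref{cn}), $y_{l+1}/y_l\to m/\mu\in(1,\infty)$. Hence both statements are
equivalent to $n-r\to\infty$.

\medskip\noindent
\emph{Step $4^\circ$ (Proof of \textup{(c)} and of \eqref{Stirling}).} The case
$j\notin S$ is contained in Lemma~\ref{L.H}. For $j\in S^*$, the coefficient
\[
[z^j]\,e^{NH(z)}=\sum_{l\geq1}\frac{N^l}{l!}\,[z^j]\,H(z)^l
\]
is a polynomial in $N$ of degree $\ell(j)$. Only atoms contribute to its leading
coefficient, and $\eta_a=q_a/\mu$. So (c) follows from (\ref{exact}).

For $j=gl$, the only longest representation is $g+\dots+g$. Thus
$P_0\sim\xi^{1-N}(N\eta_g)^l/l!$. By (\ref{js}), $N\eta_gs^g\to l$. Consequently,
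\[
NH(\omega s)\to l\quad(\omega^g=1),\qquad N|b''(h)|\to g^2l,\qquad
s^{-j}\sim(N\eta_g/l)^l.
\]
Hence $\Theta^{(0)}_n(k)\to g$ and
$R_n(k)\sim\xi^{1-N}(eN\eta_g/l)^l/(g\sqrt{2\pi l})$, which gives
(\ref{Stirling}).\hfill$\square$

\subsection{Arithmetic factor (proof of Theorem~\ref{T.Poisson} and
Corollary~\ref{C.thr})}

For $\omega^g=1$,
\begin{equation}\label{FourierY}
|\EE\omega^{Y_n}|=\exp\Bigl(-\sum_{a\in\cA}\lambda_{a,n}
(1-\operatorname{Re}\omega^a)\Bigr),\qquad
\lambda_{a,n}\asymp N(j_n/N)^{a/g}.
\end{equation}
The law of $Y_n$ modulo $g$ tends to the uniform law on $\Gamma$, which has
weights $d/g$, if and only if $\EE\omega^{Y_n}\to0$ whenever $\omega^d\neq1$.

To prove Theorem~\ref{T.Poisson}, we may pass to a subsequence along which
$j_n/N$ either is bounded away from $0$ or tends to $0$. In the first case, $s$
is bounded away from $0$ and all $\lambda_{a,n}$ tend to infinity. By
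(\ref{Thetabulk}) and (\ref{FourierY}), both sides of the claim tend to $d$.

In the second case $s\to0$. By (\ref{ThetaT}) and (\ref{res.a}),
\[
\Theta^{(0)}_n(k_n)\sim g\,V(s)_{j_n}\sim
g\sum\prod_{a\in\cA}\pi_{l_a}(N\eta_as^a),
\]
where the sum is over all $l_a\in\{0,\ldots,g-1\}$ with
$\sum_aal_a\equiv j_n\md g$. By (\ref{js}), $N\eta_as^a\sim\lambda_{a,n}$. By
(\ref{pi}), the function $t\mapsto\log\pi_l(e^t)$ is uniformly continuous on
$\mathbb R$. So we may replace $N\eta_as^a$ by $\lambda_{a,n}$ in each of the
finitely many positive terms. This proves Theorem~\ref{T.Poisson}.

We turn to the corollary. If $j_n/N^{1-g/g_*}\to\infty$, then
$\lambda_{a,n}\to\infty$ for all atoms $a\leq g_*$. Since these atoms have
greatest common divisor $d$, (\ref{FourierY}) shows that $Y_n$ is asymptotically
uniform on $\Gamma$. Theorems~\ref{T.main} and~\ref{T.Poisson} give the first
claim.

Now let $j_n=O(N^{1-g/g_*})$. Then $g_*>g$, because $j_n\to\infty$, and
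$\lambda_{a,n}=O(1)$ for $a\geq g_*$. Let $d'>d$ be the greatest common divisor
of the atoms below $g_*$, and put $\omega:=e^{2\pi\ii/d'}$. Then $\omega^g=1$,
$\omega^d\neq1$, and $|\EE\omega^{Y_n}|\geq c$. Thus the law of $Y_n$ modulo $g$
stays away from the uniform law on $\Gamma$. Replacing $j_n$ by $j_n+l$ changes
each $\lambda_{a,n}$ by a factor $1+o(1)$. As above, it follows that
\[
\PP(Z_n=k_n+l)\sim R_n(k_n+l)\;g\,\PP\bigl(Y_n\equiv j_n+l\md g\bigr)
\]
for $l\in\{0,d,\ldots,g-d\}$. This gives the second claim.\hfill$\square$

\subsection{Role of the mean (proof of Theorem~\ref{T.inf})}

Since $H\geq0$ on $[0,1]$, (\ref{fn}) and Markov's inequality give
\begin{equation}\label{Chernoff}
\PP(Z_n\leq k)\leq\inf_{h>0}e^{hk}f_n(e^{-h})\leq\xi\,e^{-NI(k/N)}.
\end{equation}

\medskip\noindent
\emph{Step $1^\circ$ (Proof of \textup{(a)}).} By (\ref{Chernoff}), only a lower
bound is needed. Put $x_n:=k_n/N$. The function $I$ is decreasing and lower
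semicontinuous, hence right-continuous at $1$. If $x_n\to1$, the claim therefore
follows from $\PP(Z_n\leq k_n)\geq\xi^{1-N}$ and $I(1)=\log\xi$. Passing to
subsequences, we may thus assume $x_n\geq x_0^2$ for some $x_0>1$.

Fix $\epsilon\in(0,x_0-1)$ and define $h_n$ by $b'(h_n)=x_n/(1+\epsilon)$. As
$b'(h_n)\geq x_0$, the bound (\ref{bJ}) holds at $h_n$ with a constant
independent of $\epsilon$. We have
\[
b(\kappa_n(h_n))=Nb(h_n)\geq NJ(h_n)\geq NI(x_n)\to\infty,
\]
so $b'(\kappa_n(h_n))\to1$. For $X=X(h_n,n)$, formulas
(\ref{bJ})--(\ref{compare}) give
\[
\EE X\leq\frac{k_n}{1+\epsilon},\qquad\EE X\sim Nb'(h_n),\qquad
h_n^2\,\Var X\leq CNJ(h_n).
\]
By the inequalities of Markov and Chebyshev, there are
$c_\epsilon,C_\epsilon>0$ such that the event
$\{\EE X-C_\epsilon\sqrt{\Var X}\leq X\leq k_n\}$ has probability at least
$c_\epsilon$. Using $\kappa_n(h_n)\leq Nb(h_n)$ and (\ref{bJ}), we obtain
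\[
\PP(Z_n\leq k_n)=e^{-\kappa_n(h_n)}\,\EE\bigl[e^{h_nX};X\leq k_n\bigr]
\geq\exp\bigl[-(1+o(1))\,NJ(h_n)\bigr].
\]
Finally,
\[
I(x_n)\geq b(h_n)-h_nx_n=J(h_n)-\epsilon h_nb'(h_n)\geq(1-C\epsilon)\,J(h_n).
\]
Let $n\uparrow\infty$ and then $\epsilon\downarrow0$.

\medskip\noindent
\emph{Step $2^\circ$ (Proof of \textup{(b)}).} Expanding the geometric series in
(\ref{Theta}), with $X=X(h,n)$,
\[
\Theta^{(1)}_n(k)=g\sum_{l\geq0}s^l\,\PP\bigl(X\equiv k-l\md g\bigr)
\geq\frac{gs^g}{1-s^g}\geq\frac{s^g}{h}.
\]
Together with (\ref{Chernoff}), this gives
\begin{equation}\label{ratio}
\frac{\PP(Z_n\leq k)}{R_n(k)\,\Theta^{(1)}_n(k)}
\leq e^{gh}\sqrt{2\pi Nh^2|b''(h)|}.
\end{equation}

Fix $L\geq1$, and define $y_n$ by $\mu^nb(y_n)=L$. Then $y_n\to0$ and
$y_{n-1}=\kappa(y_n)$, so $y_{n-1}/y_n\to m=\infty$. By the mean value theorem in
the variable $\log h$, there is an $h_n^*\in[y_n,y_{n-1}]$ with
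\[
Nh_n^*\,b'(h_n^*)=\frac{(\mu-1)L}{\log(y_{n-1}/y_n)}\to0.
\]
Let $k_n$ be the smallest integer with $k_n\geq Nb'(h_n^*)$ and
$k_n\equiv N\md d$. Let $h_n\leq h_n^*$ be the corresponding solution of
(\ref{saddle}). Then $k_n/N\to\infty$, $h_n^*k_n\to0$, and
\[
L-o(1)\leq Nb(h_n^*)-h_n^*k_n\leq NI(k_n/N)\leq Nb(h_n)\leq\mu L.
\]
Thus $\liminf_n\Lambda_n(k_n)\geq L$, and by (\ref{bH}) the numbers
$\kappa_n(h_n)$ stay in a compact subset of $(0,\infty)$. For $X=X(h_n,n)$ we
have
\[
\EE[h_nX]\leq h_nk_n\to0,\qquad
\EE[(h_nX)^3]\leq e^{\kappa_n(h_n)}\sup_{x\geq0}x^3e^{-x}=O(1).
\]
By the Cauchy-Schwarz inequality, $\EE[(h_nX)^2]\to0$. Now (\ref{chain}) gives
$Nh_n^2|b''(h_n)|\to0$, so the ratio (\ref{ratio}) tends to $0$ along $k_n$. This
holds for every fixed $L$. Letting $L$ grow sufficiently slowly with $n$ proves
(b).

\medskip\noindent
\emph{Step $3^\circ$ (Proof of \textup{(c)}).} Put $t_1:=2$, $t_2:=3$, and
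$t_n:=t_{n-1}^n+2$ for $n\geq3$. Take $p_{t_n}:=6/(\pi n)^2$, so that $\mu=2$,
$d=g=1$ and $m=\infty$. Let $n\geq3$ and $k_n:=t_n-1$. If some individual before
generation $n$ has at least $t_n$ children, then $Z_n>k_n$. Otherwise,
$Z_n\leq t_{n-1}^n<k_n$. Hence $\PP(Z_n=k_n)=0$. On the other hand, $k_n>3^n$,
and by (\ref{compare}),
\[
NI(k_n/N)\geq\kappa_n(1/t_n)-1\geq2^{n-1}\kappa(1/t_n)-1
\geq2^{n-1}(1-e^{-1})\,p_{t_n}-1\to\infty.
\]
Therefore $\Lambda_n(k_n)\to\infty$.\hfill$\square$

{\small
\begin{thebibliography}{9}

\bibitem{AD} R.~Abraham and J.-F.~Delmas.
Asymptotic properties of expansive Galton-Watson trees.
\emph{Electron. J. Probab.}, 24, 2019. Numbering refers to arXiv:1712.04650.

\bibitem{AH} S.~Asmussen and H.~Hering.
\emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem{DS} S.~Dubuc and E.~Seneta.
The local limit theorem for the Galton-Watson process.
\emph{Ann. Probab.}, 4:490--496, 1976.

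\bibitem{FM} J.~L.~Fern\'andez and V.~J.~Maci\'a.
Large powers asymptotics, Khinchin families and Lagrangian distributions.
arXiv:2201.11746, 2022.

\bibitem{FO} P.~Flajolet and A.~M.~Odlyzko.
Limit distributions for coefficients of iterates of polynomials with
applications to combinatorial enumerations.
\emph{Math. Proc. Cambridge Philos. Soc.}, 96:237--253, 1984.

\bibitem{FW07} K.~Fleischmann and V.~Wachtel.
Lower deviation probabilities for supercritical Galton-Watson processes.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 43:233--255, 2007.
Numbering refers to the 2005 preprint, arXiv:math/0505683.

\bibitem{FW09} K.~Fleischmann and V.~Wachtel.
On the left tail asymptotics for the limit law of supercritical Galton-Watson
processes in the B\"ottcher case.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 45:201--225, 2009.

\bibitem{Ga} D.~Gardy.
Some results on the asymptotic behaviour of coefficients of large powers of
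functions. \emph{Discrete Math.}, 139:189--217, 1995.

\bibitem{KK} A.~V.~Kolchin and V.~F.~Kolchin.
On transition of distributions of sums of independent identically distributed
random variables from one lattice to another in the generalised allocation
scheme. \emph{Discrete Math. Appl.}, 16, 2006.

\end{thebibliography}
}
\end{document}
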